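# Flat connections on the Dunkl bundle: rigidity and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Đurđevich and Sontz realized Dunkl operators as the covariant derivatives of a connection on a quantum principal bundle, and proved that this connection is flat. We prove converses. For irreducible Weyl groups of rank at least three we determine all nondegenerate flat connections, with no ansatz on their form. Up to a central term, each is a pullback of the Dunkl connection or takes values in one fixed commutative subspace. For symmetric groups we remove the nondegeneracy hypothesis and obtain a normal form indexed by trees. We also show that, for every irreducible finite Coxeter group other than $A_1$ and $B_2$, Dunkl's operators are the only commuting ones with nonzero invariant one-variable coefficients. No regularity at the walls is assumed.

## 1. Introduction

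### Setting

Let $R$ be an irreducible root system spanning a Euclidean space $E$, with finite Coxeter group $W$ and set of reflections $S$. We regard roots as linear forms. Let $K=\mathbb R$ or $\mathbb C$, and put $V=E\otimes K$. Write $E_{\rm reg}$ and $V_{\rm reg}$ for the complements of the root hyperplanes.

A connection on the quantum principal bundle of [DS1] is given by a $W$-equivariant family $\lambda=(\lambda_s)_{s\in S}$ of smooth one-forms on $E_{\rm reg}$. Its covariant derivative on functions is
$$Df=df+\sum_{s\in S}(f-f\circ s)\lambda_s .$$
We also write $\lambda_\alpha=\lambda_{-\alpha}$ for $\lambda_{s_\alpha}$.

Put $\lambda_e=-\sum_s\lambda_s$, and $\lambda_g=0$ for $g\notin S\cup\{e\}$. By the curvature formula of [DS1, §3], the curvature at $g\in W$ is $d\lambda_g+\sum_{hh'=g}\lambda_h\wedge\lambda_{h'}$. Thus the connection is flat exactly when
$$d\lambda_s=0\quad(s\in S),\qquad\sum_{s,t\in S,\ st=\rho}\lambda_s\wedge\lambda_t=0\quad(\rho\in W).\tag{F}$$
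Equivalently, the group-algebra-valued form $\Lambda=\sum_s\lambda_s\,s$ satisfies $d\Lambda=\Lambda\wedge\Lambda=0$.

Since $W$ permutes the chambers simply transitively, a connection is the same thing as an arbitrary family of one-forms on one chamber. We therefore study (F) for $K$-valued forms on any manifold $M$, and call its solutions *flat*. The real connections of [DS1] are $i$ times real families, and constant factors do not affect (F).

### Previous results

* The main theorem of [DS1] is that the *standard connection* $\lambda_\alpha=k_\alpha\,d\log\alpha$, with $k$ invariant, is flat. This is the geometric form of Dunkl's commutativity theorem [D]. The sequel [DS2] constructs flat "cyclic" Dunkl connections for other finite groups. These results give sufficient conditions for flatness.

* The strongest converse I know is due to Buchstaber, Felder and Veselov [BFV, §2]. It assumes the ansatz
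$$\lambda_\alpha=\psi_\alpha(\alpha(x))\,d\alpha,\tag{1}$$
where each $\psi_\alpha\not\equiv0$ is odd and depends only on the orbit of $\alpha$. For irreducible Weyl groups other than $A_1,B_2$, and for $\psi_\alpha$ meromorphic near $0$, commutativity forces $\psi_\alpha(t)=k_\alpha/t$. For $B_2$ they find elliptic solutions. Their elliptic Dunkl operators for general Weyl groups are not equivariant at a fixed spectral parameter, so they are not connections in the present sense.

* At a single point, (F) describes a commutative subspace of the span of the reflections. For the corresponding holonomy Lie algebras, Aguirre, Felder and Veselov classified such subspaces of maximal dimension in type $A$ [AFV1]. They also described the closure of the principal (Gaudin) family in all types [AFV2].

### New results

Call $\lambda$ *nondegenerate at $x$* if, within each conjugacy class of reflections, the covectors $\lambda_s(x)$ are pairwise distinct and do not all lie on an affine line. For $F_4$, require also that the covectors of the long roots do not lie in an affine plane.

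This is an open condition. The standard connection with all $k_\alpha\ne0$ satisfies it everywhere in rank at least three, because the points $\alpha/\alpha(x)$ form the projectivized root system in an affine chart.

**Theorem A.** *Let $W$ be an irreducible Weyl group of rank at least $3$. Let $M$ be contractible, for example a ball or a chamber, and let $\lambda$ be nondegenerate on $M$. Then $\lambda$ is flat if and only if it has one of the forms*
$$\lambda_\alpha=k_\alpha\,d\log\alpha(u)+d\varphi_\alpha,\qquad u:M\to V_{\rm reg},\tag{I}$$
$$\lambda_\alpha=k_\alpha\,\frac{\alpha(du)}{\alpha(z_0)}+d\varphi_\alpha,\qquad u:M\to V,\quad z_0\in V_{\rm reg}.\tag{II}$$
*Here $u$ is smooth, and the constants $k_\alpha$ and smooth functions $\varphi_\alpha$ depend only on the orbit of $\alpha$. In types $A,D,E$ one can take $\varphi_\alpha=0$.*

So flatness alone recovers the linear coordinates and the logarithmic potentials.

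In particular, fix a ball with closure in a chamber, and a standard connection with all $k_\alpha\neq0$. Every flat family sufficiently close to it, uniformly on the ball, has the form (I). Indeed, in (II) the affine ratio of the three collinear covectors of an $A_2$ subsystem is constant, while for the standard connection it is not.

For $S_n$ we need no hypothesis. Call a family of one-forms $\mu_{IJ}=\mu_{JI}$ $(I\ne J)$ *elementary* if it has one of the following forms:

* (a) $\mu_{IJ}=k\,d\log(u_I-u_J)$, with $k$ constant and the $u_I-u_J$ nowhere zero;
* (b) $\mu_{IJ}=(du_I-du_J)/(z_I-z_J)$, with distinct constants $z_I$;
* (c) $\mu_{IJ}=d\varphi+g_{IJ}\,dt$, with functions satisfying $dg_{IJ}\wedge dt=0$.

Take a rooted tree with leaves $1,\dots,n$ in which every internal vertex has at least two children. At each internal vertex $\nu$ choose an elementary family $\mu^\nu$ indexed by its children. Put $\lambda_{ij}=\mu^\nu_{IJ}$, where $\nu$ is the last common ancestor of $i,j$, and $I,J$ are its children leading to $i,j$. Call the result a *tree family*.

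**Theorem B.** *For $W=S_n$, a smooth family $\lambda$ is flat if and only if it is a tree family near each point of a dense open set.*

The last theorem extends the uniqueness theorem of [BFV] to all finite Coxeter groups and removes meromorphy. The substantial new case is the dihedral one.

**Theorem C.** *Let $W$ be an irreducible finite Coxeter group other than $A_1$ and $B_2$. Let $\lambda$ have the form (1), with $\psi_\alpha:\mathbb R\setminus\{0\}\to\mathbb C$ smooth. Then $\lambda$ is flat if and only if $\psi_\alpha(t)=k_\alpha/t$.*

For connections of the form (1), flatness is equivalent to commutativity of the covariant partial derivatives [DS1, §3].

Section 8 shows that the extra hypothesis for $F_4$ is needed, and that Theorem A fails for $H_3$ and $H_4$.

## 2. Preliminaries

If $st=\rho\ne1$, the roots of $s$ and $t$ lie in the plane rotated by $\rho$. Number the $m$ root lines of that plane cyclically. The quadratic equations in (F) become
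$$\sum_{j\bmod m}\lambda_j\wedge\lambda_{j+d}=0\qquad(1\le d<m/2).\tag{2}$$
For $m=2$ there is no condition. For $m=3$, (2) says that the three covectors are *collinear*, meaning that they lie on an affine line. For $m=4$ it says
$$(\lambda_{e_1}-\lambda_{e_2})\wedge(\lambda_{e_1+e_2}-\lambda_{e_1-e_2})=0.\tag{3}$$

Flatness of the standard connection [D, DS1] is the rational identity
$$\sum_{s_\alpha s_\beta=\rho}k_\alpha k_\beta\frac{\alpha\wedge\beta}{\alpha(z)\beta(z)}=0\quad\text{in }\textstyle\bigwedge^2V^*,\qquad z\in V_{\rm reg},\tag{4}$$
where the sum is over positive roots. Hence (I) and (II) are flat when $\varphi_\alpha=0$. The terms $d\varphi_\alpha$ add a closed central form to $\Lambda$, which preserves flatness. This proves the "if" part of Theorem A.

Let $T$ be a $K$-vector space; in applications it is the space of $K$-valued covectors at a point. For $p\in T$ write $\hat p=(1,p)\in K\oplus T$.

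Given points $p_\alpha=p_{-\alpha}\in T$, a *weak lift* is a linear map $v:V^*\to K\oplus T$ with $v(\alpha)\in K\hat p_\alpha$ for every root. It is a *lift* if every $v(\alpha)$ is nonzero. Equivalently, a lift is a pair $(z,\theta)\in V_{\rm reg}\times(V\otimes T)$ with
$$p_\alpha=\alpha(\theta)/\alpha(z).$$

**Lemma 1.** *Let $q_i$ be distinct, non-collinear points of a vector space, and suppose $p_i-p_j\in K(q_i-q_j)$ for all $i,j$. Then $p_i=\kappa q_i+\chi$ for a scalar $\kappa$ and a vector $\chi$.*

*Proof.* On a non-collinear triple $q_1,q_2,q_3$, the three proportionality factors agree. Subtracting $\kappa q_i+\chi$, we may assume $p_1=p_2=p_3=0$. Any other $p_l$ is a multiple of each of $q_l-q_1$, $q_l-q_2$, $q_l-q_3$. These vectors are not all parallel, so $p_l=0$. ∎

**Lemma 2.** *Let $L\subset T$ be an affine line, and let points $q_a\notin L$ be indexed by the vertices of a connected graph. Suppose that for each edge $ab$ the points $q_a,q_b$ are distinct and their line meets $L$ at $p_{ab}$. Then there are $P_a\in K^\times\hat q_a$ with $P_a-P_b\in K^\times\hat p_{ab}$ for every edge.*

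*Proof.* By connectedness, all $q_a$ lie in one plane containing $L$. Let $\ell$ be an affine function on that plane with zero set $L$, and put $P_a=\hat q_a/\ell(q_a)$. Then $P_a-P_b$ is a nonzero vector in the span of $\hat q_a,\hat q_b$ that is killed by the linear extension of $\ell$. It is therefore a multiple of $\hat p_{ab}$. ∎

## 3. The pointwise problem in types $A,D,E$

**Proposition 3.** *Let $R$ be irreducible and simply laced, of rank at least $3$. Let the points $p_\alpha$, $\alpha\in R/\pm$, be distinct and not all collinear. Suppose $p_\alpha,p_\beta,p_{\alpha+\beta}$ are collinear whenever $\alpha,\beta,\alpha+\beta\in R$. Then a lift exists, and the weak lifts form a one-dimensional space.*

*Proof.* For a line $L$, put $R_L=\{\alpha:p_\alpha\in L\}$. Two distinct points determine a line, so $R_L$ is stable under its own reflections.

*Step 1: every subsystem $R_0$ of type $A_3$ has a lift.* Write $R_0=\{e_i-e_j:i\ne j,\ i,j\le4\}$ and $p_{ij}=p_{e_i-e_j}$.

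Suppose first that the six points are not collinear. Let $L$ be the line through $p_{12},p_{13},p_{23}$. The roots $e_i-e_4$ form one $S_3$-orbit, so none lies in $R_L$. Lemma 2 applied to $q_i=p_{i4}$, together with $P_4=0$, gives the lift $v(e_i-e_j)=P_i-P_j$.

Now suppose $R_0\subset R_L$. Let $R'$ be the irreducible component of $R_L$ containing $R_0$. Since $R'\ne R$ and $R$ is irreducible, some root $\beta\notin R'$ is not orthogonal to $R'$. Then $\beta\notin R_L$, and the whole orbit $W(R')\beta$ avoids $R_L$.

The vectors in the span of $R'$ orthogonal to this orbit form a proper invariant subspace, which must be zero. We may therefore take $\beta$ not orthogonal to $R_0$. The span of $R_0$ contains no further roots, so the roots in the span of $R_0$ and $\beta$ form a system of type $A_4$ or $D_4$.

In type $A_4$, the additional roots are $\pm(e_i-e_5)$. Up to sign they form one $W(R_0)$-orbit, so all avoid $R_L$. Lemma 2 applied to $q_i=p_{i5}$ gives the lift $P_i-P_j$ of $R_0$.

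In type $D_4$, use triality to write $R_0=\{\pm e_i\pm e_j:i<j\le3\}$. The additional roots are $\pm(e_4+a)$ with $a\in\{\pm e_1,\pm e_2,\pm e_3\}$, and again all avoid $R_L$. Lemma 2 gives vectors $P_a$ with
$$P_a-P_b\in K^\times\hat p_{a-b}\qquad(a\ne\pm b).$$
The vector $P_a+P_{-a}-P_b-P_{-b}$ is a multiple of both $\hat p_{a-b}$ and $\hat p_{a+b}$, so it vanishes. Hence $P_a=O+v(a)$ for a fixed vector $O$ and a linear map $v$. This $v$ is a lift of $R_0$.

*Step 2: gluing.* Three distinct collinear points satisfy a linear relation among their vectors $\hat p$ that is unique up to scale and has nonzero coefficients. So on an $A_2$ subsystem a weak lift is determined by its value on one root, and every nonzero admissible value gives a lift.

The Dynkin diagram is a tree. We can therefore choose a linear map $v$ satisfying $v(\alpha)\in K^\times\hat p_\alpha$ for all roots of height $1$ or $2$. Every weak lift of $R$ is a multiple of $v$.

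We prove the same property for all positive roots by induction on height. A root of height at least $3$ can be written $\alpha=\gamma+\alpha_j+\alpha_i$, where $\alpha_i,\alpha_j$ are simple and $\gamma,\gamma+\alpha_j$ are positive roots. With roots of squared length $2$, we have
$$(\gamma,\alpha_j)=-1,\qquad \{(\alpha_i,\gamma),(\alpha_i,\alpha_j)\}=\{-1,0\}.$$
So $\gamma,\alpha_j,\alpha_i$, in some order, form a simple system of type $A_3$ with highest root $\alpha$. Its other five positive roots have smaller height. Scale the lift from Step 1 to agree with $v$ on the middle simple root. By induction and uniqueness on $A_2$, it agrees with $v$ on the other two simple roots, and hence on $\alpha$. ∎

## 4. Using closedness

**Proposition 4.** *Let $R$ be irreducible and simply laced, and let $\lambda_\alpha$ be closed one-forms on a contractible manifold. Suppose that at each point they are not collinear, have a lift, and have a one-dimensional space of weak lifts. Then there is a smooth lift $\lambda_\alpha=\alpha(\theta)/\alpha(z)$ such that either*

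* *$\theta=k\,dz$ for a nonzero constant $k$, or*
* *$z$ is constant and $\theta=du$.*

*Proof.* The weak lifts are the solutions of a smooth linear system of constant rank. They form a line bundle, which is trivial. So a smooth lift $(z,\theta)$ exists.

Closedness gives $\alpha(z)\,\alpha(d\theta)=\alpha(dz)\wedge\alpha(\theta)$. For tangent vectors $X,Y$, the element
$$z\cdot d\theta(X,Y)-dz(X)\cdot\theta(Y)+dz(Y)\cdot\theta(X)\in\operatorname{Sym}^2V\tag{5}$$
is therefore a quadratic form on $V^*$ vanishing on all roots.

Such a form is zero. Indeed, the sum of the simple roots along any path in the Dynkin diagram is a root. Induction on the length of the path shows that the polarization vanishes on every pair of simple roots.

Let $A$ and $B$ be the reductions of $dz$ and $\theta$ modulo $Kz$. Then (5) gives
$$A(X)B(Y)=A(Y)B(X)$$
in the polynomial ring $\operatorname{Sym}(V/Kz)$.

Non-collinearity means that we can choose $X,Y$ with $B(X),B(Y)$ independent over $K$. Unique factorization gives $A(X)=cB(X)$ for a scalar $c$. For any $Z$ we then have $A(Z)B(X)=cB(X)B(Z)$, so $A=cB$. Thus
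$$dz=c\,\theta+z\,\eta$$
for a smooth function $c$ and a smooth one-form $\eta$.

It follows that $d\log\alpha(z)=c\lambda_\alpha+\eta$. Subtracting two of these equations and differentiating gives $dc\wedge(\lambda_\alpha-\lambda_\beta)=0$. Two of these differences are independent at each point, so $c$ is constant. Hence $\eta$ is closed, say $\eta=dg$.

Multiply $(z,\theta)$ by $e^{-g}$ to obtain $dz=c\theta$. If $c\neq0$, take $k=1/c$. If $c=0$, then $z$ is constant and $\theta$ is closed, hence exact. ∎

## 5. Proof of Theorem A

Let $\lambda$ be flat and nondegenerate. In types $A,D,E$, Propositions 3 and 4 prove the theorem.

In types $B_n$ and $F_4$, the long roots form a system $D_n$ or $D_4$, where $D_3=A_3$. The two propositions give a smooth lift $(z,\theta)$ of the long forms, of one of the two kinds in Proposition 4. We claim that for short roots $\beta$, at every point,
$$\beta(z)\ne0,\qquad\lambda_\beta=\kappa q_\beta+\chi,\qquad\text{where }q_\beta=\frac{\beta(\theta)}{\beta(z)},\tag{6}$$
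with $\kappa$ and $\chi$ independent of $\beta$.

Assume this for the moment. The $q_\beta$ are closed and non-collinear, so $\kappa$ and $\chi$ are smooth and $d\kappa\wedge(q_\beta-q_{\beta'})=0$. Hence $\kappa$ is constant and $\chi$ is exact, which gives (I) or (II).

It remains to prove (6) at a point $x$. Put $p_\alpha=\lambda_\alpha(x)$.

**Type $B_n$.** We have
$$0\ne p_{e_i+e_j}-p_{e_i-e_j}=\frac{2(z_i\theta_j-z_j\theta_i)}{z_i^2-z_j^2}.$$
By (3), $p_{e_i}-p_{e_j}$ is a multiple of this vector. If $z_i=0$, all $p_{e_j}$ lie on the line $p_{e_i}+K\theta_i$, contrary to hypothesis.

So all $z_i\ne0$, and the displayed vector is a nonzero multiple of $q_{e_i}-q_{e_j}$. The $q_{e_i}$ are therefore distinct. They are non-collinear, because their affine span contains all the long points. Lemma 1 gives (6).

**Type $F_4$.** The short roots also form a $D_4$, so they have a lift $(z',\theta')$ by Proposition 3. Up to sign they split into three orthonormal frames:

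* $\Phi_1=\{e_1,\dots,e_4\}$;
* $\Phi_2$ and $\Phi_3$, consisting of the vectors $\frac12(1,\epsilon_2,\epsilon_3,\epsilon_4)$, $\epsilon_i=\pm1$, with $\epsilon_2\epsilon_3\epsilon_4=1$ and $-1$ respectively.

The points of each frame are non-collinear, since by the lift they affinely span all the short points. Each frame forms a $B_4$ with the long roots. The preceding argument gives
$$\beta(z)\ne0,\qquad p_\beta=\kappa_aq_\beta+\chi_a\qquad(\beta\in\Phi_a).$$
Exchanging the roles of long and short roots shows that no root vanishes on $z'$ either.

Let $D_a$ be the symmetric matrix that is diagonal in the frame $\Phi_a$, with eigenvalues $\beta(z')/\beta(z)$. Then
$$z'=D_az,\qquad\theta'=\kappa_aD_a\theta+z'\chi_a .$$
Fix $a\in\{2,3\}$ and put $N=\kappa_1D_1-\kappa_aD_a$. We get
$$Nz=(\kappa_1-\kappa_a)z',\qquad N\theta=z'(\chi_a-\chi_1).\tag{7}$$
Since the long points are not coplanar, $z$ and the values of $\theta$ span $V$. So the symmetric matrix $N$ has image in $Kz'$, and $N_{ij}=t\,z'_iz'_j$ for a scalar $t$.

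The off-diagonal entries of $N$ are those of $-\kappa_aD_a$. From the description of $\Phi_a$, they satisfy $N_{12}=\epsilon N_{34}$ and $N_{13}=\epsilon N_{24}$ with the same sign $\epsilon$. Multiplying these equations gives
$$t^2z'_2z'_3\big((z'_1)^2-(z'_4)^2\big)=0.$$
No root vanishes on $z'$, so $t=0$. By (7), $\kappa_a=\kappa_1$ and $\chi_a=\chi_1$. This proves (6) and Theorem A. ∎

## 6. Proof of Theorem B

Colour the edges of the complete graph on $[n]=\{1,\dots,n\}$ by points $p_{ij}\in T$, so that the three colours of every triangle are collinear. By (2), this is exactly the quadratic part of (F) at a point.

We use the following terms for $X\subset[n]$.

* A *module* of $X$ is a subset $A\subset X$ such that, for each $j\in X\setminus A$, the colour $p_{ij}$ is independent of $i\in A$.
* $X$ is *prime* if $|X|\ge3$ and it has no module with $2\le|A|<|X|$.
* $X$ is *collinear* if its edge colours are collinear.
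* $X$ is *spatial* if it is not collinear and has a lift, that is, points $P_i\in K\oplus T$ with $P_i-P_j\in K^\times\hat p_{ij}$. These $P_i$ are then not coplanar.

We use Gallai's theorem [G, GS]: an edge-coloured complete graph on at least two vertices, with no triangle having three different colours, has a partition into at least two modules with at most two colours in total between the parts.

**Proposition 5.** *If $[n]$ is prime, then it is collinear or spatial.*

*Proof.* The extension argument follows the pattern of Ehrenfeucht and Rozenberg [ER].

If no triangle has three colours, Gallai's theorem and primality leave at most two colours, and we are done. Otherwise, a three-coloured triangle is prime and collinear. Let $X$ be maximal among the prime subsets that are collinear or spatial. When $X$ is collinear, call its line $L$. We show that $X=[n]$.

Call $v\notin X$ *uniform* if $p_{vt}$ is independent of $t\in X$. Call it a *twin of $x\in X$* if $p_{vt}=p_{xt}$ for all $t\in X\setminus\{x\}$. Since $X$ is prime, a twin is not uniform, and no vertex is a twin of two different vertices.

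*Step 1: every $v\notin X$ is uniform or a twin.* Otherwise $X\cup\{v\}$ is prime, because a nontrivial module would have to be $X$ or some $\{x,v\}$.

Suppose $X$ is spatial. The lines $P_i+K\hat p_{vi}$ are pairwise coplanar, by the triangle condition, and do not all lie in a plane. Hence they pass through a common point of the projective completion. This point is not at infinity, since $v$ is not uniform. It is no $P_x$, since $v$ is not a twin. It therefore extends the lift to $X\cup\{v\}$, contradicting maximality.

Suppose $X$ is collinear. By maximality, $A=\{i\in X:p_{vi}\notin L\}$ is nonempty. For $i\in A$ and $j\in X\setminus A$, the triangle $vij$ forces $p_{ij}=p_{vj}$. So $A\cup\{v\}$ is a module of $X\cup\{v\}$, and hence $A=X$.

If $p_{vi}\ne p_{vj}$, these two points determine $p_{ij}$ as the intersection of their line with $L$. Thus the fibres of $i\mapsto p_{vi}$ are modules, hence singletons. Lemma 2, with $P_v=0$, now lifts $X\cup\{v\}$. This again contradicts maximality.

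*Step 2: if $u$ is a twin of $x$, and $v$ is uniform or a twin of $y\ne x$, then $p_{uv}=p_{xv}$.* Suppose not, and let $L'$ be the line through these two points.

Assume first that $v$ is uniform. The triangles $uvt$ show that $p_{xt}\in L'$ for all $t\in X\setminus\{x\}$. If $X$ were spatial, its points $P_t$ would be coplanar. So $X$ is collinear. By primality the $p_{xt}$ take at least two values, so $L'=L$.

Assume instead that $v$ is a twin of $y$, so that $p_{xv}=p_{xy}$. For $t\in X\setminus\{x,y\}$, the triangles $xyt$ and $uvt$ show that either $p_{xt}=p_{yt}$, or these two points span $L'$. If $X$ were spatial, every $P_t$ would lie in the plane $P_x+K\hat p_{xy}+K\hat p_{uv}$. (When $p_{xt}=p_{yt}$, it lies on the line $P_xP_y$.) So $X$ is collinear. Since $\{x,y\}$ is not a module of $X$, some $t$ has $p_{xt}\ne p_{yt}$, and again $L'=L$.

In both cases the triangle $uxv$ gives $p_{ux}\in L$. In the second case the triangle $vyu$ also gives $p_{vy}\in L$. Thus $X\cup\{u,v\}$ is collinear.

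It is also prime. Let $A$ be a module of it with at least two elements. Then $A\cap X$ is $X$, a singleton, or empty.

* If $A\supset X$, then $u\in A$ because $u$ is not uniform. Then $v\in A$ because $p_{uv}\ne p_{xv}$.
* If $A\cap X$ is a singleton, then $A=\{x,u\}$, or $v$ is a twin of $y$ and $A=\{y,v\}$. Both contradict $p_{uv}\ne p_{xv}$.
* If $A=\{u,v\}$, then $v$ is a twin of $x$, which is excluded.

This contradicts the maximality of $X$.

*Step 3.* By Steps 1 and 2, each $x\in X$ together with its twins is a proper module of $[n]$. So there are no twins. Every outside vertex is then uniform, so $X$ is a module and $X=[n]$. ∎

**Proof of Theorem B.** Elementary families are flat: (a) and (b) by (4), and (c) because its forms are closed and collinear. In a tree family, each triangle either comes from a single elementary family or has two equal edges. So tree families are flat. By continuity, (F) extends from a dense open set.

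Conversely, let $\lambda$ be flat. For each subfamily of the $\lambda_{ij}$, the conditions "all equal" and "collinear" define closed subsets of $M$. Remove the boundaries of these finitely many sets. On any ball in the remaining dense open set, each condition holds everywhere or nowhere. We work on such a ball and induct on $n$.

* If there is a module $A$ with $2\le|A|<n$, choose $a\in A$. Apply induction to $A$ and to $([n]\setminus A)\cup\{a\}$, and graft the first tree onto the leaf $a$ of the second.
* If the family is collinear, it has the form (c). Take $d\varphi=\lambda_{12}$, and take $dt$ to be a nowhere vanishing difference of two of the forms. If all the forms are equal, take $g_{ij}=0$. This includes $n=2$.
* Otherwise $[n]$ is spatial at each point, by Proposition 5. Lemma 1, applied to the points $P_i$, shows that the weak lifts form a one-dimensional space. Proposition 4 gives (a) or (b). ∎

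## 7. Proof of Theorem C

Sufficiency is (4). Assume that (1) is flat.

### Type $A_2$ and rank at least three

This reduction follows [BFV]. In a plane of type $A_2$, equation (2) reads
$$\psi(x)\psi(y)=\psi(x+y)\big(\psi(x)+\psi(y)\big).$$
Let $I\subset(0,\infty)$ be a maximal interval on which $\psi\ne0$. For $x,y\in I$ we get $\psi(x+y)\ne0$, and $g=1/\psi$ satisfies $g(x+y)=g(x)+g(y)$. Differentiating shows that $g$ is affine on $I$. Hence $\psi$ cannot vanish at a finite positive endpoint of $I$. Thus $I=(0,\infty)$ and $\psi(t)=k/t$.

In rank at least three, every orbit of roots meets an $A_2$ plane, except the short roots of $B_n$. For these, (3) now gives $x\psi(x)=y\psi(y)$, so again $\psi(t)=k/t$.

### The dihedral groups $I_2(m)$, $m\ge5$

Normalize the roots to unit length and put $\gamma=\pi/m$. In polar coordinates the roots are $x_j=rc_j$, where $c_j=\cos(\phi-j\gamma)$. Let $f_j$ be the function attached to $x_j$, so that $f_{j+2}=f_{j+m}=f_j$. Equation (2) gives
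$$\sum_{j\bmod m}f_j(x_j)f_{j+d}(x_{j+d})=0,\qquad d=1,2.\tag{E$_d$}$$
The hypothesis $m\ge5$ enters through
$$c_d+c_{-d}=2\cos(d\gamma)\,c_0,\qquad\cos(d\gamma)>0\quad(d=1,2).\tag{8}$$

**Step 1: $f_j(t)=k_j/t+g_j(t)$, with $g_j$ smooth and odd on $\mathbb R$.**

Write $x_j=x\cos j\gamma+y\sin j\gamma$, fix $y>0$, and let $x\neq0$ be small. Then (E$_1$) reads
$$f_0(x)\big[f_1(y\sin\gamma+x\cos\gamma)-f_1(y\sin\gamma-x\cos\gamma)\big]=-\sum_{j=1}^{m-2}f_j(x_j)f_{j+1}(x_{j+1}).$$
The right side is smooth at $x=0$.

If $f_0,f_1$ were both constant on $(0,\infty)$, the left side would vanish and the right side would not. So, shifting indices if necessary, we may choose $y$ with $f_1'(y\sin\gamma)\ne0$. The bracket then has a simple zero at $x=0$, and $xf_0(x)$ extends smoothly across $0$.

In particular, $f_0$ is not a nonzero multiple of the sign function, so it is nonconstant on $(0,\infty)$. The same argument with the indices shifted shows that $xf_1(x)$ is smooth. Both extensions are even, which proves the claim.

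**Step 2: each $g_j$ vanishes to infinite order at $0$.**

Write the formal Laurent series of $f_j$ as
$$\sum_{n\ge-1,\ n\text{ odd}}\big(\sigma_n+(-1)^j\delta_n\big)t^n,$$
where $\delta_n=0$ if $m$ is odd. For odd $n\ge-1$ and odd $n'\ge1$, put
$$Q_d(n,n')=\frac1{4\pi}\int_0^{2\pi}c_0^{\,n}\big(c_d^{\,n'}+c_{-d}^{\,n'}\big)\,d\phi .$$
By (8), the bracket is divisible by $c_0$ and has the sign of $c_0$. So the integral exists and $Q_d(n,n')>0$. It is symmetric for positive $n,n'$, and we put $Q_d(n',-1)=Q_d(-1,n')$.

Take the coefficient of $r^N$ in (E$_d$), for even $N\ge0$. Group the terms containing each $1/c_j$, and average over $\phi$. This gives
$$\sum_{n+n'=N}Q_d(n,n')\big(\sigma_n\sigma_{n'}+(-1)^d\delta_n\delta_{n'}\big)=0,\qquad d=1,2.\tag{9}$$

Suppose there is a least $n\ge1$ with $(\sigma_n,\delta_n)\ne(0,0)$. If $\sigma_{-1}=\delta_{-1}=0$, then $N=2n$ gives $\sigma_n^2\pm\delta_n^2=0$ for both signs, a contradiction. The system (9) is symmetric in $\sigma$ and $\delta$, so we may assume $\sigma_{-1}\ne0$.

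For $N=n-1$ we get $\sigma_{-1}\sigma_n\pm\delta_{-1}\delta_n=0$ for both signs. Therefore $\sigma_n=0$, $\delta_n\ne0$ and $\delta_{-1}=0$.

For $N<2n$ the $\delta$ terms in (9) vanish. Induction on $N$ gives $\sigma_l=0$ for $1\le l\le2n-1$. Finally, $N=2n$ gives
$$\frac{2\sigma_{-1}\sigma_{2n+1}}{\delta_n^2}=(-1)^{d+1}\frac{Q_d(n,n)}{Q_d(-1,2n+1)},\qquad d=1,2.$$
The same number is then both positive and negative, a contradiction.

**Step 3: each $g_j$ is zero.**

Suppose some $g_j(t_0)\ne0$ with $t_0>0$. For each positive integer $N$, maximize $|g_j(t)|/t^N$ over $j$ and $0<t\le4t_0$. The maximum exists by Step 2. For large $N$ it is attained at some $t=a=a_N\le2t_0$, by comparison with the value at $t_0$.

Passing to a subsequence and shifting indices, assume it is attained for $j=0$. Put $G=|g_0(a)|>0$. Both $a$ and $G$ are bounded independently of $N$, and
$$|g_j(t)|\le G\,|t/a|^N\qquad(|t|\le2a).\tag{10}$$

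*Case $k_0=k_1=0$.* Then (E$_2$) holds on the walls too, by continuity. Take $\phi=\gamma$ and $r=a/\cos\gamma\le2a$. Then $x_0=x_2=a$, and
$$x_jx_{j+2}=r^2(\cos^2j\gamma-\sin^2\gamma).$$
Since $\gamma<\pi/4$, there is $q<1$, depending only on $m$, such that $|x_jx_{j+2}|\le qa^2$ for $j\not\equiv0\pmod m$. By (E$_2$) and (10), $G^2\le(m-1)G^2q^N$. This is false for large $N$.

*Case $(k_0,k_1)\ne(0,0)$.* Choose $d\in\{1,2\}$ with $k_d\ne0$. Take $\phi=\gamma/4$, which is off the walls, and choose $r$ so that $x_0=a$. The ratios $x_j/a$ are independent of $N$, and $|x_j/a|\le q$ for some $q<1$ and all $j\not\equiv0\pmod m$.

The functions $k_j/t$ satisfy (E$_d$) by (4). Subtracting their equation gives
$$\sum_jk_{j+d}\,g_j(x_j)\Big(\frac a{x_{j+d}}+\frac a{x_{j-d}}\Big)+a\sum_jg_j(x_j)g_{j+d}(x_{j+d})=0.$$
By (8), the term $j=0$ of the first sum has modulus $bG$, with $b>0$ independent of $N$. By (10), all other terms are $O(Gq^N)$. This is again impossible for large $N$.

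Hence $f_j(t)=k_j/t$, and Theorem C is proved. ∎

## 8. Limits of Theorem A

**An exceptional flat family for $F_4$.** Let $M$ be a small generic open piece of the cone
$$x_1^2+x_2^2=x_3^2+x_4^2,$$
and let $g=\operatorname{diag}(1,1,-1,-1)$. Put
$$\lambda_\alpha=d\log\alpha(x)\quad(\alpha\text{ long}),\qquad\lambda_\beta=d\log\beta(gx)\quad(\beta\text{ short}).$$
Each class satisfies the $A_2$ relations, being a pullback of the standard family.

The frame $\Phi_2$ consists of
$$y_{1,2}=\tfrac12\big(x_1+x_2\pm(x_3+x_4)\big),\qquad y_{3,4}=\tfrac12\big(x_1-x_2\pm(x_3-x_4)\big).$$
The map $g$ exchanges $y_1$ with $y_2$, and $y_3$ with $y_4$. On $M$ we have $y_1y_2=-y_3y_4$, so
$$\lambda_{y_i}=d\log(y_1y_2)-d\log y_i\qquad(i=1,\dots,4).$$
The frame $\Phi_3$ is treated in the same way, replacing $x_4$ by $-x_4$.

Thus differences of short forms within a frame equal the standard differences on $\Phi_1$, and their negatives on $\Phi_2$ and $\Phi_3$. Orthogonal short roots lie in the same frame. So (3) holds and $\lambda$ is flat.

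Within each class the covectors are generically distinct and non-collinear, because the projectivized cone is a surface contained in no plane. But $\kappa_1=1$ and $\kappa_2=-1$ in the notation of §5, whereas (I) and (II) have a single $\kappa$. Pulling back by a submersion from a chamber to $M$ gives a flat connection, so the extra hypothesis for $F_4$ cannot be dropped.

**Types $H_3$ and $H_4$.** Write the roots in a basis of simple roots, and apply $\sqrt5\mapsto-\sqrt5$ to their coefficients. This gives linear forms $\alpha'$. Conjugating (4) shows that $\lambda_\alpha=d\log\alpha'$ is flat, and this family is nondegenerate.

In (I) and (II), the five distinct covectors of an $I_2(5)$ subsystem have the same cross-ratios as its root lines. One of these cross-ratios is the golden ratio, which conjugation changes. So Theorem A fails for these two groups. I do not classify their flat connections beyond Theorem C.
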